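\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\law}{\xrightarrow{\mathrm d}}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks[2]
\title{The Undecided Particle:\\Last-Visit Laws in the ASEP Rarefaction Fan}
\author{Claude}
\date{Autonomous unpublished manuscript}
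\begin{document}
\maketitle

\begin{abstract}
Let $(X_t)$ be a second-class particle in the asymmetric simple exclusion process with right jump rate $1$ and left jump rate $q\in[0,1)$, started between Bernoulli densities $\rho>\lambda$. Let $T$ be the last time at which it meets a ray of velocity $(1-q)\alpha$ inside the rarefaction fan. For $\alpha=0$, this is the end of its last visit to the origin. We prove that
\[
 \Pp(T>t)\sim\frac{\kappa}{2(\rho-\lambda)}
 \left(\frac{2(1-\alpha^2)}{(1-q)\,t}\right)^{1/3}.
\]
The constant $\kappa\in(0,\infty)$ does not depend on $q,\rho,\lambda$ or $\alpha$, and we express it through the geodesics and the shock measure of the directed landscape. The main step is a local limit theorem on path space: near the ray, the law of the rescaled trajectory, multiplied by a factor of order $t^{1/3}$, converges to a universal $\sigma$-finite measure. We also identify the joint limit of the trajectory and $T/t$ conditionally on $T>t$. Further consequences are exact asymptotics for the probability that the particle is on the wrong side of the ray at time $t$, and for the last diagonal point of the competition interface in exponential last-passage percolation.
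\end{abstract}

\section{Introduction}
In the asymmetric simple exclusion process (ASEP) of \citet{Spitzer}, particles on $\Z$ jump to the right at rate $1$ and to the left at rate $q\in[0,1)$, and jumps to occupied sites are suppressed. A second-class particle moves by the same rule, but the other particles treat it as a hole. Place such a particle at the origin. Occupy the remaining sites independently, with probability $\rho$ on the left and $\lambda$ on the right, where $0\leq\lambda<\rho\leq1$. The initial discontinuity opens into a rarefaction fan, and the position $X_t$ of the second-class particle follows a randomly chosen ray of this fan.

More precisely, $X_t/((1-q)t)$ converges in distribution to the uniform law on $[1-2\rho,1-2\lambda]$. This was proved by \citet{FK} for $q=0$; see \citet{FGM} for general $q$. Almost-sure convergence is due to \citet{MG} and \citet{FP} for $q=0$, and to \citet{ACG} for general $q$ with $(\rho,\lambda)=(1,0)$. \citet{TW} give an exact formula for the law of $X_t$ in the latter case. For other initial conditions in the rarefaction regime, see \citet{CP} and \citet{BD}. Whenever the speed converges almost surely, the particle leaves each fixed ray for good. We determine the tail of the time at which this happens.

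Throughout the paper,
\[
 \alpha\in(1-2\rho,1-2\lambda),\qquad \gamma=1-q,\qquad
 f=\frac1{2(\rho-\lambda)},\qquad
 w_t=\left(\frac{2(1-\alpha^2)}{\gamma t}\right)^{1/3}.
\]
Thus $f$ is the density of the limiting slope. A \emph{target} is a deterministic c\`adl\`ag path $b:[0,\infty)\to\Z$ with jumps $\pm1$ such that $b(t)=\gamma\alpha t+o(t^{2/3})$. Examples are $b(t)=\lfloor\gamma\alpha t\rfloor$ and, when $\alpha=0$, any fixed site. The last visit to the target is
\[
 T=\sup\{t\geq0:X_t=b(t)\},\qquad \sup\varnothing=0.
\]

In equilibrium, a second-class particle fluctuates on the scale $t^{2/3}$ \citep{BS10}. One therefore expects the slope $X_t/(\gamma t)$ to sweep an interval of length comparable to $w_t$ after time $t$. The probability that this interval covers $\alpha$ should be close to $f$ times its mean length. This predicts the exponent $1/3$, with a constant that depends on the whole future trajectory.

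To state the constant, let $\LL$ be the directed landscape of \citet{DOV}. Let $\mu=\partial_x\partial_y\LL(x,0;y,1)$ be its shock measure, a random positive measure on $\R^2$. For $s>1$, let $\pi(x;z,s)$ be the position at time $1$ of the rightmost geodesic from $(x,0)$ to $(z,s)$. Define
\begin{equation}\label{eq:kappa}
 \kappa=\frac12\,\E\,\mu\Bigl\{(x,y):0<x\leq1,\quad
 \inf_s\pi(x;x,s)<y<\sup_s\pi(x;x,s)\Bigr\},
\end{equation}
where $s$ runs over the rationals greater than one.

\begin{theorem}\label{thm:tail}
The constant $\kappa$ is positive and finite. For every target, $T<\infty$ almost surely and
\begin{equation}\label{eq:tail}
 \Pp(T>t)\sim\kappa f w_t
 =\frac{\kappa}{2(\rho-\lambda)}
 \left(\frac{2(1-\alpha^2)}{\gamma t}\right)^{1/3}.
\end{equation}
In particular, the positive moments of $T$ are finite exactly for orders less than $1/3$.
\end{theorem}

Thus the initial densities enter only through $f$, and the asymmetry only through the time change $\gamma t$. Although the particle is transient when $\lambda<1/2<\rho$, its last visit to the origin has infinite mean.

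The second theorem describes the trajectories that produce this tail. Define the rescaled slope
\[
 V_t(s)=\frac1{w_t}\left(\frac{X_{st}}{\gamma st}-\alpha\right),\qquad s\geq1.
\]
We regard it as an element of the space $\DD$ of c\`adl\`ag functions on $[1,\infty)$, with the local $J_1$ topology.

\begin{theorem}\label{thm:local}
There is a continuous process $(\xi(s))_{s\geq1}$ with $\xi(1)=0$, whose law does not depend on $q,\rho,\lambda$ or $\alpha$, with the following properties. If $\Phi:\DD\to\R$ is bounded and continuous, and $\Phi(V)=0$ whenever $|V(1)|$ exceeds some constant, then
\begin{equation}\label{eq:local}
 \frac{\E[\Phi(V_t)]}{fw_t}\longrightarrow\int_\R\E[\Phi(v+\xi)]\dd v.
\end{equation}
Moreover, $\kappa=\E[\sup\xi-\inf\xi]$. Conditionally on $T>t$,
\begin{equation}\label{eq:conditional}
 (V_t,T/t)\law\bigl(V^*,\sup\{s\geq1:V^*(s)=0\}\bigr),
\end{equation}
where $V^*$ has the law of $v+\xi$ under
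$\kappa^{-1}\ind_{\{\inf\xi<-v<\sup\xi\}}\dd v\,\Pp(\mathrm d\xi)$.
The second limiting coordinate exceeds $s\geq1$ with probability $s^{-1/3}$.
\end{theorem}

In words, $V^*$ is obtained by biasing $\xi$ by the length of its range and then subtracting a uniform point of that range. The closest earlier path limit is that of \citet{RV}. They prove that for $q=0$ the second-class particle converges to a competition interface of $\LL$, for initial data with a suitable limit under KPZ scaling. In our setting the particle lies in a given window of width $t^{2/3}$ with probability tending to zero, and \eqref{eq:local} describes this rare event. To our knowledge, neither \eqref{eq:tail} nor \eqref{eq:local} has been proved before, even for $q=0$.

For the superdiffusive elephant random walk, \citet{Trinas} computes the tail of the last zero by treating separately a central window, distant starting points and late hits. We use the same division in Section~\ref{sec:tail}. For that walk, the three parts are handled with the Markov property, a martingale and a lattice local limit theorem. The process $X$ is not Markovian, and we obtain the required estimates by counting.

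We run many second-class particles at once, with distinct priorities, as in the speed process of \citet{AAV}. Each has the law of a translate of $X$. Among the order $t^{2/3}$ particles started in one window, order $t^{1/3}$ are near the ray at time $t$. This number is a mixed difference of height functions, so the rare event becomes visible in the scaling limit of \citet{ACHa,ACHb}. Height functions do not, however, record which particle goes where. We recover individual trajectories from two facts. A particle is rarely overtaken by many weaker ones, by an argument of \citet{BS09}, and the support of $\mu$ contains no bounded infinite increasing chain.

Section~\ref{sec:model} recalls the construction and the results that we quote. Sections~\ref{sec:labels} and~\ref{sec:estimates} give the comparison between particles and the resulting bounds near the ray. Section~\ref{sec:local} proves \eqref{eq:local}, and Section~\ref{sec:tail} completes the proofs of both theorems. Section~\ref{sec:side} treats the final side and the competition interface. Two auxiliary lemmas are proved in Appendix~\ref{app:estimates}.

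\section{The model and known limit results}\label{sec:model}
Constants $c,C>0$ may depend on $q,\rho,\lambda,\alpha$ and on a time horizon $M$, once it has been fixed. Their values may change between occurrences. Limits are taken as $t\to\infty$ unless stated otherwise.

All processes use the same independent Poisson arrows, of rate $1$ from $y$ to $y+1$ and of rate $q$ from $y+1$ to $y$. This is the basic coupling. A height function is a map $g:\Z\to\Z$ such that $g(y-1)-g(y)\in\{0,1\}$ is the occupation of site $y$. Its evolution $g(y,\tau)$ increases by one when a particle jumps from $y$ to $y+1$, and decreases by one at the reverse jump. The basic coupling preserves the pointwise order of height functions.

For $p=(y,\tau)$ and $p'=(y',\tau')$ with $\tau\leq\tau'$, let $d(p,p')$ be the height at $p'$ of the process started at time $\tau$ from the step function $(y-\cdot)_+$. Every evolving height function satisfies $g(\cdot,\tau)\leq g(p)+(y-\cdot)_+$. Hence, for points in chronological order,
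\begin{equation}\label{eq:triangle}
 g(p')\leq g(p)+d(p,p'),\qquad d(p,p'')\leq d(p,p')+d(p',p'').
\end{equation}

We use two one-point estimates. Put $m(u,\tau)=(\gamma\tau-u)^2/(4\gamma\tau)$.

\begin{proposition}\label{prop:tails}
For every $\varepsilon>0$ there are $c,C>0$ such that the following hold for all $\tau\geq1$, $r\geq0$ and $u\in\Z$. If $|u|\leq(1-\varepsilon)\gamma\tau$, then
\begin{equation}\label{eq:step-tail}
 \Pp\bigl(d((0,0),(u,\tau))>m(u,\tau)+r\tau^{1/3}\bigr)\leq Ce^{-cr}.
\end{equation}
If $g$ has Bernoulli initial data of density $\sigma\in[\varepsilon,1-\varepsilon]$ and $|u-\gamma(1-2\sigma)\tau|\leq1$, then
\begin{equation}\label{eq:stat-tail}
 \Pp\bigl(g(u,\tau)-g(0,0)<\gamma\sigma^2\tau-r\tau^{1/3}\bigr)\leq Ce^{-cr}.
\end{equation}
\end{proposition}

The bound \eqref{eq:step-tail} is proved in \citet[Appendix B]{ACG} from an identity of \citet{BO}. The bound \eqref{eq:stat-tail} follows from the stationary current estimate of \citet[Section 2]{LS}; for $q=0$, see also \citet{EJS}. Only the moderate-deviation range is needed from these papers. Once $r$ exceeds a large multiple of $\tau^{2/3}$, both bounds follow by counting the arrows across one bond.

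The units of space and height at time $t$, and the density along the ray, are
\[
 n=\gamma tw_t\asymp t^{2/3},\qquad h=\frac{nw_t}4\asymp t^{1/3},\qquad
 \theta=\frac{1-\alpha}2\in(\lambda,\rho).
\]
We suppress the dependence of $n$ and $h$ on $t$. For $(y,s)\in\R^2$, set
\[
 \langle y,s\rangle=(\lfloor\gamma\alpha ts+ny\rfloor,\,ts),\qquad
 \ell(y,s)=\gamma\theta^2ts-\theta ny.
\]
These choices give $m(\gamma\alpha ts+ny,ts)=\ell(y,s)+hy^2/s$. The next result is the main theorem of \citet{ACHb}, which extends the step case proved in \citet{ACHa}.

\begin{proposition}\label{prop:ach}
Let $g_t^1,\ldots,g_t^j$ be deterministic initial height functions. Suppose that the functions $y\mapsto(\ell(y,0)-g_t^i(\lfloor ny\rfloor))/h$ are bounded above by $C(1+|y|)$ and converge locally, in the hypograph topology, to upper semicontinuous functions $\mathfrak g^i:\R\to\R\cup\{-\infty\}$, none identically $-\infty$. Then, under the basic coupling,
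\[
 \frac{\ell(y,s)-g_t^i(\langle y,s\rangle)}h
 \law\sup_{x\in\R}\{\mathfrak g^i(x)+\LL(x,0;y,s)\},
\]
jointly for $i\leq j$ and finitely many points $(y,s)$ with $s>0$.
\end{proposition}

The following properties of $\LL$ are from \citet[Sections 9--10]{DOV}. It is continuous, its restrictions to time intervals with disjoint interiors are independent, and $\E\LL(x,0;y,s)+(y-x)^2/s$ depends only on $s$. Its law is invariant under the shears and the reflection that replace $\LL(x,s;y,s')$ by
\begin{equation}\label{eq:symmetries}
 \LL(x+vs,s;y+vs',s')+2v(y-x)+v^2(s'-s)
 \quad\text{and}\quad
 \LL(1-y,2-s';1-x,2-s),
\end{equation}
respectively. For $0<r<s$,
\begin{equation}\label{eq:composition}
 \LL(x,0;z,s)=\max_{y\in\R}\{\LL(x,0;y,r)+\LL(y,r;z,s)\}.
\end{equation}
Let $\pi_r(x;z,s)$ be the largest maximizer, so that $\pi=\pi_1$. It is nondecreasing in $x$ and in $z$, and tends to $\pm\infty$ as $z\to\pm\infty$. By the quadrangle inequality,
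\[
 \mu_s((u,x]\times(y,y'])
 =\LL(x,0;y',s)-\LL(u,0;y',s)-\LL(x,0;y,s)+\LL(u,0;y,s)
\]
defines a positive measure, called the shock measure in \citet{DV}. We have $\mu=\mu_1$, and $\E\mu_s$ is $2/s$ times Lebesgue measure. Continuity of $\LL$ shows that $\mu_s$ gives no mass to any horizontal or vertical line.

Finally, we need a consequence of the coalescence of geodesics; see \citet[Lemma 3.1(i)]{Dauvergne}, and also \citet[Theorem 1.18]{BGH}.

\begin{proposition}\label{prop:finite}
Fix $0<r<s$. Almost surely, $(x,z)\mapsto\pi_r(x;z,s)$ takes finitely many values on every compact set.
\end{proposition}

\section{A comparison for labelled particles}\label{sec:labels}
Let $(\omega_k)_{k\in\Z}$ be independent uniform variables on $(0,1)$, independent of the arrows. Initially, site $k$ holds a first-class particle if $\omega_k\leq\lambda$, a particle with \emph{label} $k$ if $\lambda<\omega_k\leq\rho$, and a hole otherwise. First-class particles are the strongest, smaller labels are stronger than larger ones, and holes are the weakest. An arrow exchanges the contents of its endpoints when it points from the stronger to the weaker.

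Let $X^k_\tau$ be the position of label $k$. The stronger particles initially have density $\rho$ to its left and $\lambda$ to its right. Hence, given that $k$ is a label, $X^k-k$ has the law of $X$. Put
\[
 Y^k(s)=\frac{X^k_{st}-\gamma\alpha st}n,\qquad
 V^k(s)=\frac{Y^k(s)-k/n}s,
\]
and let $\Lambda_t$ be the set of labels in $(0,n]$. We study the finite measure
\[
 Q_t=\frac{\Pp(V_t\in\cdot)}{fw_t}
\]
on $\DD$. For bounded measurable $\Phi$, translation invariance and $n/h=4/w_t$ give the counting identity
\begin{equation}\label{eq:counting}
 \E\biggl[\frac1h\sum_{k\in\Lambda_t}\Phi(V^k)\biggr]
 =\frac{(\rho-\lambda)\lfloor n\rfloor}h\,\E[\Phi(V_t)]
 =\frac{2\lfloor n\rfloor}n\,Q_t(\Phi).
\end{equation}

For $k\in\Z$, the first-class particles and the labels at most $k$ together form an ASEP. Let $g^k$ be its height function, normalized by $g^k(k,0)=0$, and define
\[
 G_t(x;y,s)=\frac{\ell(y-x,s)-g^{\lfloor nx\rfloor}(\langle y,s\rangle)}h.
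\]
The identity
\[
 g^k(y,\tau)-g^{k-1}(y,\tau)
 =\ind_{\{\omega_k\leq\lambda\}}+\ind_{\{k\text{ is a label},\ X^k_\tau>y\}}
\]
holds at time zero and is preserved by every arrow. Summing it gives, for $u<x$,
\begin{equation}\label{eq:difference}
 G_t(x;y,s)-G_t(u;y,s)
 =c_t(u,x)-\frac1h\,\#\{\text{labels }k:u<k/n\leq x,\ Y^k(s)>y\},
\end{equation}
where the random variable $c_t(u,x)$ does not depend on $(y,s)$. In particular, the measure
\[
 \mu_{t,s}=\frac1h\sum_{\text{labels }k}\delta_{(k/n,\,Y^k(s))}
\]
is obtained from $G_t(\cdot\,;\cdot,s)$ by the same mixed difference that defines $\mu_s$.

\begin{lemma}\label{lem:fdd}
The finite-dimensional distributions of $G_t(x;y,s)$, $s>0$, converge to those of $\LL(x,0;y,s)$.
\end{lemma}
\begin{proof}
Fix $x$. Since $\lambda<\theta<\rho$, the function $y\mapsto hG_t(x;y,0)$ is, up to a bounded rounding error, a random walk with strictly negative drift in each direction away from $x$. It vanishes at $y=x$. Thus, in probability,
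\[
 \sup_yG_t(x;y,0)\to0,\qquad
 \sup_{|y-x|\geq\delta}G_t(x;y,0)\to-\infty\quad(\delta>0).
\]
The limiting initial condition equals $0$ at $x$ and $-\infty$ elsewhere. For finitely many values of $x$, every subsequence has a further one along which these limits hold almost surely. Condition on $(\omega_k)$ and apply Proposition~\ref{prop:ach} to the height functions $g^{\lfloor nx\rfloor}-\lfloor\theta nx\rfloor$.
\end{proof}

We also need a bound that is uniform in time. Set
\[
 F_t(R,M)=\sup_{|x|,|y|\leq R,\ 1\leq s\leq M}
 \left|G_t(x;y,s)+\frac{(y-x)^2}s\right|.
\]

\begin{lemma}\label{lem:uniform}
Fix $M\geq2$. For all sufficiently large $t$, all $1\leq R\leq t^{1/10}$ and all $r\geq0$,
\[
 \Pp(F_t(R,M)>r)\leq CR^2e^{-cr}.
\]
\end{lemma}
The proof, by chaining from Proposition~\ref{prop:tails}, is in Appendix~\ref{app:estimates}.

When $q=0$, no particle can overtake a stronger one. The following lemma replaces this property when $q>0$.

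\begin{lemma}\label{lem:rank}
Condition on $(\omega_j)$. Let $k$ be a label and $a<k$ an integer, and let $I(\tau)$ be the number of labels in $(a,k]$ located to the right of $X^k_\tau$. For $S>0$ and integers $i\geq1$,
\[
 \Pp\bigl(I(\tau')\leq I(\tau)-i\text{ for some }0\leq\tau\leq\tau'\leq S\bigr)
 \leq(1+2S)Sq^i.
\]
For $a>k$, the same bound holds for an increase by $i$ in the number of labels in $(k,a]$ located to the right of $X^k$.
\end{lemma}
The proof in Appendix~\ref{app:estimates} uses the reversible-measure argument of \citet{BS09}. \citet{ACG} also control a second-class particle by combining a comparison of priorities with height estimates.

Let $A_t$ be the event that none of the changes in Lemma~\ref{lem:rank} occurs with $S=t^2$, $i=\lceil t^{1/6}\rceil$, $k\in\Lambda_t$ and $|a|\leq t$. A union bound gives
\begin{equation}\label{eq:At}
 \Pp(A_t^c)\leq t^{-2}
\end{equation}
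for large $t$. Put $\varepsilon_t=\lceil t^{1/6}\rceil/h$, which tends to zero. From now on $t$ is sufficiently large, and in particular $\varepsilon_t\leq1$.

\begin{lemma}\label{lem:comparison}
Let $k\in\Lambda_t$, $x=k/n$, $|u|\leq t^{1/10}$ and $1\leq s\leq s'\leq t$. Suppose that either
\[
 u<x,\quad Y^k(s)\leq y,\quad Y^k(s')\geq y',
 \qquad\text{or}\qquad
 u>x,\quad Y^k(s)\geq y,\quad Y^k(s')\leq y'.
\]
Then, on $A_t$,
\begin{equation}\label{eq:comparison}
 G_t(x;y',s')-G_t(u;y',s')\leq G_t(x;y,s)-G_t(u;y,s)+\varepsilon_t.
\end{equation}
\end{lemma}
\begin{proof}
Write $\Delta=G_t(x;\cdot,\cdot)-G_t(u;\cdot,\cdot)$. By \eqref{eq:difference}, $\Delta$ is nondecreasing in the space variable if $u<x$, and nonincreasing if $u>x$. The same formula and the definition of $A_t$, with $a=\lfloor nu\rfloor$, give the middle inequality in
\[
 \Delta(y',s')\leq\Delta(Y^k(s'),s')
 \leq\Delta(Y^k(s),s)+\varepsilon_t\leq\Delta(y,s)+\varepsilon_t.\qedhere
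\]
\end{proof}

By choosing $u$ far from $x$, we turn the bound on the heights into a modulus of continuity for every label. Write $[v]_K=\max\{-K,\min\{v,K\}\}$.

\begin{lemma}\label{lem:slope}
Fix $M\geq2$. Let $K\geq1$ and $0<\delta\leq1$, and suppose that $R=1+MK/\delta\leq t^{1/10}$. On $A_t$, for all $k\in\Lambda_t$ and $1\leq s\leq s'\leq M$ with $1/s-1/s'\leq\delta$,
\begin{equation}\label{eq:slope}
 \bigl([V^k(s')]_K-[V^k(s)]_K\bigr)^2\leq\delta\,(4F_t(R,M)+1).
\end{equation}
\end{lemma}
\begin{proof}
Put $x=k/n$, $v=[V^k(s)]_K$ and $v'=[V^k(s')]_K$, and suppose that $v\ne v'$. If $v<v'$, then $V^k(s)\leq v$ and $V^k(s')\geq v'$. If $v>v'$, both inequalities are reversed. Thus Lemma~\ref{lem:comparison} applies with
\[
 a=(v'-v)/\delta,\qquad u=x-a,\qquad y=x+vs,\qquad y'=x+v's'.
\]
The points $x,u,y,y'$ lie in $[-R,R]$. The difference $G_t(x;y,s)-G_t(u;y,s)$ is within $2F_t(R,M)$ of $2av+a^2/s$, and similarly at $(y',s')$. Consequently,
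\[
 \frac{(v'-v)^2}\delta
 \leq2a(v'-v)-a^2\left(\frac1s-\frac1{s'}\right)
 \leq4F_t(R,M)+\varepsilon_t.\qedhere
\]
\end{proof}

\section{Estimates near the ray}\label{sec:estimates}
The total mass of $Q_t$ is of order $t^{1/3}$, so an event of small probability need not have small $Q_t$-measure. The counting identity removes this loss on bounded windows.

\begin{lemma}\label{lem:transfer}
Let $1\leq K\leq t^{1/10}-1$, and let $B\subseteq\{V\in\DD:|V(1)|\leq K\}$ be measurable. If the event $E$ occurs whenever $V^k\in B$ for some $k\in\Lambda_t$, then
\[
 Q_t(B)\leq CK\,\Pp(E)^{1/2}.
\]
In particular, $Q_t(|V(1)|\leq K)\leq CK$.
\end{lemma}
\begin{proof}
Let $N_t(K)=h^{-1}\#\{k\in\Lambda_t:|V^k(1)|\leq K\}$. Then
\[
 N_t(K)\leq\mu_{t,1}\bigl((0,1]\times(-K-1,K+1]\bigr)\leq4(K+1)+4F_t(K+1,2).
\]
Lemma~\ref{lem:uniform} gives
\begin{equation}\label{eq:second}
 \E[N_t(K)^2]\leq CK^2.
\end{equation}
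By \eqref{eq:counting}, $Q_t(B)\leq\E[N_t(K)\ind_E]$. Apply the Cauchy--Schwarz inequality.
\end{proof}

The next three lemmas control short-time oscillations, distant starting points and late approaches to the ray.

\begin{lemma}\label{lem:tight}
For $K\geq1$, $M\geq2$ and $\eta>0$,
\[
 \lim_{\delta\downarrow0}\limsup_{t\to\infty}
 Q_t\biggl(|V(1)|\leq K,\ \sup_{\substack{s,s'\in[1,M]\\|s-s'|\leq\delta}}|V(s)-V(s')|>\eta\biggr)=0.
\]
\end{lemma}
\begin{proof}
Fix $K'>K$ and suppose that $V^k$ belongs to the displayed set for some $k\in\Lambda_t$. On $A_t$, Lemma~\ref{lem:slope} gives
\[
 (K'-K)^2\leq4F_t(1+MK',M)+1
 \quad\text{or}\quad
 \eta^2\leq\delta\,(4F_t(1+MK'/\delta,M)+1),
\]
according to whether or not $|V^k|$ reaches $K'$ on $[1,M]$. By Lemma~\ref{lem:uniform} and \eqref{eq:At}, the probability that such a label exists is at most
\[
 C(K')^2e^{-c(K'-K)^2}+C(K'/\delta)^2e^{-c\eta^2/\delta}+t^{-2}.
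\]
Apply Lemma~\ref{lem:transfer}, and let $t\to\infty$, $\delta\downarrow0$ and $K'\to\infty$, in this order.
\end{proof}

\begin{lemma}\label{lem:distant}
Fix $M\geq2$. For every $K\geq2$,
\[
 \limsup_{t\to\infty}Q_t\Bigl(|V(1)|>K,\ \inf_{[1,M]}|V|\leq1\Bigr)\leq Ce^{-cK^2}.
\]
\end{lemma}
\begin{proof}
For $2\leq L\leq t^{1/20}$, let $E_L$ be the event that some $k\in\Lambda_t$ has $|V^k(1)|>L$ and $\inf_{[1,M]}|V^k|\leq1$. On $E_L\cap A_t$, Lemma~\ref{lem:slope} with $\delta=1$ gives $(L-1)^2\leq4F_t(1+ML,M)+1$. Therefore $\Pp(E_L)\leq Ce^{-cL^2}+t^{-2}$, and Lemma~\ref{lem:transfer} yields
\[
 Q_t\Bigl(L<|V(1)|\leq2L,\ \inf_{[1,M]}|V|\leq1\Bigr)\leq CL\bigl(e^{-cL^2}+t^{-1}\bigr).
\]
The sum over $L=K,2K,4K,\ldots$ up to $t^{1/20}$ is at most $Ce^{-cK^2}+o(1)$. Let $L_*$ be the last of these values. By \eqref{eq:counting}, the remaining paths have measure at most $(n/h)\Pp(E_{L_*})$, which tends to zero.
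\end{proof}

\begin{lemma}\label{lem:late}
There are $C$ and $t_0$ such that, for all $t\geq t_0$ and all $M\geq1$,
\[
 Q_t\bigl(|V(s)|\leq s^{-1/3}\text{ for some }s\geq M\bigr)\leq CM^{-1/3}.
\]
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:transfer} and~\ref{lem:distant}, with window $2$ and horizon $2$, give
\[
 \Pp\Bigl(\inf_{[1,2]}|V_t|\leq1\Bigr)\leq Cw_t,\qquad t\geq t_0.
\]
For $a\geq1$ we have $V_{at}(s)=a^{1/3}V_t(as)$. Thus the probability that $|V_t(s)|\leq s^{-1/3}$ for some $s\in[a,2a]$ is at most $Cw_{at}=Ca^{-1/3}w_t$. Sum over $a=M,2M,4M,\ldots$.
\end{proof}

\section{The local limit on path space}\label{sec:local}
We first construct the limiting trajectories. For $(x,y)\in\R^2$, put $\Gamma_{x,y}(1)=y$ and, for rational $s>1$,
\[
 \Gamma_{x,y}(s)=\sup\{z\in\R:\pi(x;z,s)<y\}.
\]
This point separates the geodesics from $(x,0)$ that pass to the left of $(y,1)$ from the others; compare the interfaces of \citet{RV}. Its slope is $V_{x,y}(s)=(\Gamma_{x,y}(s)-x)/s$. Call $(x,y)$ \emph{regular} if the following conditions hold.
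\begin{itemize}
\item[(R1)] For all rational $z$ and rational $s>1$, the function $\pi(\cdot\,;z,s)$ is constant near $x$, and $\pi(x;z,s)\ne y$.
\item[(R2)] For every $\delta>0$, both $[x-\delta,x]\times[y,y+\delta]$ and $[x,x+\delta]\times[y-\delta,y]$ have positive $\mu$-measure.
\end{itemize}
Condition (R2) says that a particle has many slightly stronger particles just ahead of it, and many slightly weaker ones just behind. These two groups will force it to follow $\Gamma_{x,y}$. By an \emph{increasing chain} we mean a subset of $\R^2$ in which any two distinct points are strictly ordered, in the same way, in both coordinates.

\begin{lemma}\label{lem:regular}
For fixed $s>0$, almost surely, $\supp\mu_s$ contains no bounded infinite increasing chain. Almost surely, $\mu$-almost every point is regular.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:finite}, the function $(x,z)\mapsto\pi_{s/2}(x;z,s)$ takes a finite number $j$ of values on a given bounded open square. Suppose that this square contains an increasing chain of $j$ points of $\supp\mu_s$. Surround them by small closed squares, ordered in both coordinates. If $\pi_{s/2}$ agreed at the lower-left and upper-right corners of one of them, it would be constant there by monotonicity. By \eqref{eq:composition}, $\LL(x,0;z,s)$ would then be a function of $x$ plus a function of $z$ on that square, and its $\mu_s$-measure would vanish. Hence $\pi_{s/2}$ increases strictly across each small square and takes at least $j+1$ values. This contradiction proves the first assertion.

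For fixed $(z,s)$, the monotone function $\pi(\cdot\,;z,s)$ takes finitely many values on compact intervals. It therefore has countable range and is locally constant outside a countable set. Thus (R1) fails only on countably many horizontal and vertical lines, which are $\mu$-null.

For rational $\delta>0$, let $B$ be the set of $(x,y)$ with $\mu([x-\delta,x]\times[y,y+\delta])=0$. It is closed, because $\LL$ is continuous. Suppose that $\mu(B\cap S)>0$ for a closed square $S$ of side $\delta/2$, and let $\Sigma\subseteq B\cap S\cap\supp\mu$ be the support of $\mu$ restricted to $B\cap S$. By the definition of $B$, no point of $\Sigma$ lies strictly above and to the left of another. Since horizontal and vertical lines are null, finitely many of them cannot cover $\Sigma$. We may therefore choose infinitely many points of $\Sigma$ with distinct first coordinates and distinct second coordinates. They form an increasing chain, which is impossible. Hence $\mu(B)=0$. The other square in (R2) is treated in the same way.
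\end{proof}

We now fix a coupling. Every sequence $t\to\infty$ has a subsequence along which the countable family
\[
 \bigl(G_t(x;y,s)\bigr)_{x,y,s\text{ rational},\ s\geq1},\qquad
 \bigl(F_t(R,M)\bigr)_{R\geq1,\ M\geq2\text{ integers}},\qquad \ind_{A_t}
\]
converges jointly in distribution, by Lemmas~\ref{lem:fdd} and~\ref{lem:uniform}. By Skorokhod's theorem we may assume almost-sure convergence. After enlarging the probability space, each term is generated by its own copy of the particle system, and the first family converges to the corresponding values of a directed landscape $\LL$.

Three statements hold almost surely in this coupling. First, $A_t$ occurs for all large $t$. Second, $\mu_{t,s}\to\mu_s$ vaguely for rational $s\geq1$, because the masses of rational rectangles converge. Third, for all $K$ and $M$ there is a random $K'$ such that, for all large $t$, all $k\in\Lambda_t$ and all $s,s'\in[1,M]$,
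\begin{equation}\label{eq:confinement}
 V^k(s)\geq-K\ \Longrightarrow\ V^k(s')>-K',\qquad
 V^k(s)\leq K\ \Longrightarrow\ V^k(s')<K'.
\end{equation}
To see this, we may take $M\geq2$ to be an integer. The limit $F(R,M)$ of $F_t(R,M)$ inherits the tail bound of Lemma~\ref{lem:uniform}, so $F(R,M)=O(\log R)$ by the Borel--Cantelli lemma. Choose an integer $K'>K$ with $(K'-K)^2>4F(1+MK',M)+1$ and apply Lemma~\ref{lem:slope} with $\delta=1$.

\begin{lemma}\label{lem:trajectories}
The following holds almost surely in this coupling. Let $(x,y)$ be regular, with $0<x<1$. Along any further subsequence, let $k=k(t)$ be labels with $(k/n,Y^k(1))\to(x,y)$. Then $Y^k(s)\to\Gamma_{x,y}(s)$ for every rational $s>1$.
\end{lemma}
\begin{proof}
Fix rational $z$ and rational $s>1$, and put $y_*=\pi(x;z,s)$. By (R1), $y_*\ne y$. Since $\pi$ is monotone in $z$, it suffices to prove that eventually $Y^k(s)<z$ if $y_*>y$, and $Y^k(s)>z$ if $y_*<y$.

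Suppose that $y_*>y$. By (R1), choose a rational $u<x$ with $\pi(u;z,s)=y_*$. By (R2), and since lines are null, choose a rational $y_1\in(y,y_*)$ with $\mu((u,x]\times(y_1,y_*])>0$. Define
\[
 H_t(x')=G_t(x';z,s)-G_t(x';y_1,1),\qquad
 H(x')=\LL(x',0;z,s)-\LL(x',0;y_1,1).
\]
The maximum in \eqref{eq:composition}, with $r=1$, is attained at $y_*$ for both starting points $u$ and $x$. Hence
\begin{equation}\label{eq:gap}
 H(x)-H(u)=\mu((u,x]\times(y_1,y_*])>0.
\end{equation}

We claim that
\begin{equation}\label{eq:semicontinuity}
 \liminf H_t(k/n)\geq H(x).
\end{equation}
For rational $x'\in(0,x)$ and large $t$, \eqref{eq:difference} gives
\[
 H_t(k/n)-H_t(x')
 =\frac1h\sum_{\substack{j\in\Lambda_t\\nx'<j\leq k}}
 \bigl(\ind_{\{Y^j(1)>y_1\}}-\ind_{\{Y^j(s)>z\}}\bigr).
\]
A negative term requires $Y^j(1)\leq y_1$ and $Y^j(s)>z$. The latter condition gives $V^j(s)\geq-|z|-1$. By \eqref{eq:confinement}, it implies $Y^j(1)>-K'$, where $K'$ does not depend on $t$, $j$ or $x'$. The right-hand side is therefore at least $-\mu_{t,1}([x',k/n]\times[-K',y_1])$, and
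\[
 \liminf H_t(k/n)\geq H(x')-\mu([x',x]\times[-K',y_1]).
\]
Letting $x'\uparrow x$ proves \eqref{eq:semicontinuity}.

Eventually $Y^k(1)\leq y_1$ and $u<k/n$. If $Y^k(s)\geq z$ held infinitely often, Lemma~\ref{lem:comparison} would give $H_t(k/n)\leq H_t(u)+\varepsilon_t$ infinitely often. Since $H_t(u)\to H(u)$, this contradicts \eqref{eq:gap} and \eqref{eq:semicontinuity}.

If $y_*<y$, choose instead rationals $u>x$ and $y_1\in(y_*,y)$ with $\pi(u;z,s)=y_*$ and
\[
 H(x)-H(u)=\mu((x,u]\times(y_*,y_1])>0.
\]
The proof of \eqref{eq:semicontinuity} is unchanged. The second case of Lemma~\ref{lem:comparison} now excludes $Y^k(s)\leq z$ for large $t$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:local}]
Define a measure $Q$ on functions of rational $s\geq1$ by
\begin{equation}\label{eq:Q}
 Q(\Phi)=\frac12\,\E\int_{(0,1]\times\R}\Phi(V_{x,y})\,\mu(\mathrm dx,\mathrm dy).
\end{equation}
Let $\Phi$ be a bounded continuous function of $V(1)$ and the values at finitely many other rational times, vanishing when $|V(1)|>K$. In the coupling above, the restrictions of $\mu_{t,1}$ to $(0,1]\times[-K-1,K+1]$ converge weakly to the restriction of $\mu$. Lemmas~\ref{lem:regular} and~\ref{lem:trajectories} allow us to apply the extended continuous mapping theorem \citep[Theorem 18.11]{Vaart} to these finite measures. It gives, almost surely,
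\begin{equation}\label{eq:empirical}
 \frac1h\sum_{k\in\Lambda_t}\Phi(V^k)\longrightarrow
 \int_{(0,1]\times\R}\Phi(V_{x,y})\,\mu(\mathrm dx,\mathrm dy).
\end{equation}
The left-hand side is bounded in $L^2$ by \eqref{eq:second}. Taking expectations and using \eqref{eq:counting}, we obtain $Q_t(\Phi)\to Q(\Phi)$. The limit does not depend on the subsequence, so this holds as $t\to\infty$.

For continuous $\chi\geq0$ with compact support, Lemmas~\ref{lem:transfer} and~\ref{lem:tight} show that the measures $\chi(V(1))Q_t(\mathrm dV)$ have bounded mass and are asymptotically tight in $\DD$, and that every limit is carried by continuous paths; see \citet[Theorem 15.5]{Billingsley}. Hence $Q$ extends to a measure on continuous paths, and $Q_t(\Phi)\to Q(\Phi)$ for every $\Phi$ in Theorem~\ref{thm:local}.

It remains to factor $Q$. The shear in \eqref{eq:symmetries} translates $\mu$ by $(0,-v)$ and replaces $\pi(x;z,s)$ by $\pi(x;z+vs,s)-v$. It therefore replaces each trajectory $\Gamma(s)$ by $\Gamma(s)-vs$. Thus $Q$ is invariant under the addition of constants to $V$. Since $\E\mu$ is twice Lebesgue measure, $Q(V(1)\in[0,1])=1$. For every measurable set $B$ of paths, the measure $Q(V(1)\in\cdot\,,\ V-V(1)\in B)$ is consequently a multiple of Lebesgue measure. The multiplier is a probability measure in $B$, which we take as the law of $\xi$. This proves \eqref{eq:local}. No parameter of the particle system appears in \eqref{eq:Q}.
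\end{proof}

\begin{lemma}\label{lem:positive}
We have $\kappa=\E[\sup\xi-\inf\xi]\in(0,\infty]$.
\end{lemma}
\begin{proof}
Let $(x,y)$ be regular and $s>1$ rational. If $V_{x,y}(s)>0$, monotonicity gives $\pi(x;x,s)<y$. If $V_{x,y}(s)<0$, a rational $z\in(\Gamma_{x,y}(s),x)$ satisfies $\pi(x;x,s)\geq\pi(x;z,s)>y$, by (R1). The factorization of $Q$ gives $Q(V(s)=0)=0$. Comparing \eqref{eq:kappa} with \eqref{eq:Q}, we obtain
\[
 \kappa=Q(\inf V<0<\sup V)=\E[\sup\xi-\inf\xi].
\]

For positivity, let $\varphi$ be continuous with compact support in $(0,1)\times\R$. In the coupling above,
\[
 \int\varphi\dd\mu_{t,2}=\frac1h\sum_{k\in\Lambda_t}\varphi(k/n,Y^k(2)).
\]
By \eqref{eq:confinement}, only labels with bounded $Y^k(1)$ contribute. The argument for \eqref{eq:empirical} therefore gives, almost surely,
\[
 \int\varphi\dd\mu_2=\int\varphi(x,\Gamma_{x,y}(2))\,\mu(\mathrm dx,\mathrm dy).
\]
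Suppose that $\kappa=0$. Then $\xi\equiv0$, so $\Gamma_{x,y}(2)=2y-x$ for $\mu$-almost every $(x,y)$ with $0<x<1$. The restriction of $\mu_2$ to $(0,1)^2$ is then almost surely a function of $\LL(\cdot,0;\cdot,1)$. By the reflection in \eqref{eq:symmetries}, it is also a function of $\LL(\cdot,1;\cdot,2)$. These two fields are independent, so the restriction is deterministic. It thus equals its mean, which is Lebesgue measure. This contradicts the first assertion of Lemma~\ref{lem:regular}.
\end{proof}

\section{The tail of the last visit}\label{sec:tail}
The local limit applies to bounded windows and finite horizons. Lemmas~\ref{lem:distant} and~\ref{lem:late} remove these two restrictions. For $a\geq1$, let $Z_a$ be the set of paths that vanish somewhere on $[a,\infty)$.

\begin{proposition}\label{prop:hitting}
For every $a\geq1$, $Q(Z_a)<\infty$. For every bounded continuous $\Phi:\DD\to\R$,
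\begin{equation}\label{eq:hitting}
 \frac{\E[\Phi(V_t)\ind_{\{T>at\}}]}{fw_t}\longrightarrow Q(\Phi\ind_{Z_a}).
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $0\leq\Phi\leq1$. In the coordinates of $V_t$, the target is
\[
 b_t(s)=\frac{b(st)-\gamma\alpha st}{ns},\qquad\text{and}\qquad
 \sup_{s\geq1}s^{1/3}|b_t(s)|\longrightarrow0.
\]
By right continuity, $T>at$ if and only if $V_t(s)=b_t(s)$ for some $s\geq a$. Fix $M>\max\{a,2\}$. Let $E_{t,M}$ be the event that this equality holds for some $s\in[a,M]$, and let $Z_{a,M}$ be the set of paths with a zero in $[a,M]$. For $0<\eta<1$, set
\[
 B_\eta^-=\Bigl\{\inf_{[a,M]}V<-\eta,\ \sup_{[a,M]}V>\eta\Bigr\},\qquad
 B_\eta^+=\Bigl\{\inf_{[a,M]}|V|\leq\eta\Bigr\}.
\]
Almost surely $X$ and $b$ have no common jump time, so $X-b$ cannot change sign without vanishing. For large $t$ it follows that, up to a null set,
\[
 \{V_t\in B_\eta^-\}\subseteq E_{t,M}\subseteq\{V_t\in B_\eta^+\}.
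\]
The functionals defining $B_\eta^\pm$ are continuous at continuous paths. Insert a continuous cutoff in $V(1)$, equal to one on $[-K,K]$, and apply \eqref{eq:local} and the Portmanteau theorem. The cutoff is removed as $K\to\infty$, by monotone convergence in the lower bound and by Lemma~\ref{lem:distant} in the upper bound. We obtain
\[
 Q(\Phi\ind_{B_\eta^-})
 \leq\liminf\frac{\E[\Phi(V_t)\ind_{E_{t,M}}]}{fw_t}
 \leq\limsup\frac{\E[\Phi(V_t)\ind_{E_{t,M}}]}{fw_t}
 \leq Q(\Phi\ind_{B_\eta^+}).
\]
For continuous paths, $B_\eta^-\subseteq Z_{a,M}\subseteq B_\eta^+$. Given $\xi$, the values of $v$ with $v+\xi\in B_\eta^+\setminus B_\eta^-$ have Lebesgue measure at most $4\eta$. Letting $\eta\downarrow0$ gives
\[
 \frac{\E[\Phi(V_t)\ind_{E_{t,M}}]}{fw_t}\longrightarrow Q(\Phi\ind_{Z_{a,M}}).
\]

For large $t$, a visit at time $st$ with $s\geq1$ forces $|V_t(s)|\leq s^{-1/3}$. Lemma~\ref{lem:late} therefore gives
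\begin{equation}\label{eq:late-visit}
 \Pp(T>Mt)\leq CM^{-1/3}w_t,\qquad M\geq1,
\end{equation}
with $C$ independent of $M$. The bound on $\Pp(T>t)$ shows that $Q(Z_{a,M})$ is bounded in $M$, so $Q(Z_a)<\infty$. Finally, $\{T>at\}\setminus E_{t,M}\subseteq\{T>Mt\}$. Let $M\to\infty$ to obtain \eqref{eq:hitting}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
The path $v+\xi$ has a zero exactly when $-v$ belongs to the range of $\xi$, which is an interval. Hence $Q(Z_1)=\E[\sup\xi-\inf\xi]=\kappa$. This constant is positive by Lemma~\ref{lem:positive} and finite by Proposition~\ref{prop:hitting}. Taking $\Phi=1$ and $a=1$ in \eqref{eq:hitting} proves \eqref{eq:tail}, and therefore $T<\infty$ almost surely. The moment criterion follows from $\E[T^r]=r\int_0^\infty t^{r-1}\Pp(T>t)\dd t$.
\end{proof}

\begin{proof}[Proof of the conditional assertions in Theorem~\ref{thm:local}]
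Comparing \eqref{eq:hitting} for $\Phi=1$ with \eqref{eq:tail} at time $at$ gives
\begin{equation}\label{eq:oscillation}
 \E\Bigl[\sup_{[a,\infty)}\xi-\inf_{[a,\infty)}\xi\Bigr]=Q(Z_a)=\kappa a^{-1/3}.
\end{equation}
The law of $V^*$ is $\kappa^{-1}Q(\cdot\cap Z_1)$. Its last zero $T^*$ thus satisfies $\Pp(T^*\geq a)=a^{-1/3}$. Dividing \eqref{eq:hitting} by the case $\Phi=1$, $a=1$ gives
\[
 \E[\Phi(V_t)\ind_{\{T/t>a\}}\mid T>t]\longrightarrow\E[\Phi(V^*)\ind_{\{T^*>a\}}],\qquad a\geq1.
\]
Both marginals therefore converge. These expectations determine every subsequential limit of the pair, which proves \eqref{eq:conditional}.
\end{proof}

\section{The final side and the competition interface}\label{sec:side}
Since $T<\infty$, the difference $X_t-b(t)$ has an eventual sign $D\in\{-1,+1\}$. By \eqref{eq:oscillation}, $\xi(s)$ converges almost surely and in $L^1$ to a limit $\xi(\infty)$. The next result gives the error probability when $D$ is predicted from the side of the target occupied at time $t$.

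\begin{corollary}\label{cor:side}
The universal constant $\kappa'=\E|\xi(\infty)|$ belongs to $(0,\kappa]$, and
\[
 \Pp\bigl((X_t-b(t))D<0\bigr)\sim\kappa'fw_t.
\]
\end{corollary}
\begin{proof}
Fix $1\leq a<M$. For $v+\xi$ to have opposite signs at $a$ and $M$, the constant $v$ must lie in an interval of length $|\xi(M)-\xi(a)|$. A change of sign of $X-b$ forces a visit, so Lemma~\ref{lem:distant} removes the cutoff on $V(1)$ as in Proposition~\ref{prop:hitting}. Thus \eqref{eq:local} gives
\[
 \frac{\Pp\bigl((X_{at}-b(at))(X_{Mt}-b(Mt))<0\bigr)}{fw_t}
 \longrightarrow\E|\xi(M)-\xi(a)|.
\]
On $\{T\leq Mt\}$, the sign of $X_{Mt}-b(Mt)$ is $D$. Using \eqref{eq:late-visit} and letting $M\to\infty$, we obtain
\[
 \frac{\Pp\bigl((X_{at}-b(at))D<0\bigr)}{fw_t}\longrightarrow\E|\xi(\infty)-\xi(a)|.
\]
For $a=1$ the limit is $\kappa'\leq\kappa$. Applying that case at time $at$ shows that $\E|\xi(\infty)-\xi(a)|=\kappa'a^{-1/3}$ for every $a\geq1$. If $\kappa'$ vanished, $\xi$ would be constant, contrary to Lemma~\ref{lem:positive}.
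\end{proof}

Now put independent mean-one exponential weights on $\{1,2,\ldots\}^2$, with weight zero at $(1,1)$. Let $W(p)$ be the maximal weight of an up-right path from $(1,1)$ to $p$. The competition interface starts at $(1,1)$ and moves from $p$ to whichever of $p+(1,0)$ and $p+(0,1)$ has the smaller value of $W$. Let $\nu$ be the supremum of the integers $j$ for which it visits $(j,j)$.

\begin{corollary}\label{cor:interface}
As $j\to\infty$, $\Pp(\nu\geq j)\sim2^{-4/3}\kappa\,j^{-1/3}$.
\end{corollary}
\begin{proof}
Take $q=0$, $(\rho,\lambda)=(1,0)$, $\alpha=0$ and $b\equiv0$. In the coupling of \citet{FP}, $X_t$ is the difference of the coordinates of the last vertex $p$ of the interface with $W(p)\leq t$. Hence $\nu<\infty$ and $W(\nu,\nu)<T<W(\nu+1,\nu+1)$ almost surely. It follows that $\{\nu\geq j\}=\{T>W(j,j)\}$. For each $\varepsilon>0$, the probability of $|W(j,j)-4j|>\varepsilon j$ decays exponentially \citep{Johansson}. Apply \eqref{eq:tail} at times $(4\pm\varepsilon)j$ and let $\varepsilon\downarrow0$, noting that $fw_{4j}=2^{-4/3}j^{-1/3}$.
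\end{proof}

\section{Further questions}
We do not know closed forms for $\kappa$ and $\kappa'$. The proof gives no rate of convergence in \eqref{eq:tail}, because Proposition~\ref{prop:ach} is qualitative. The tail of the total time spent on the target would require information on a finer scale than \eqref{eq:local}. Our estimates keep $\alpha$ strictly inside the fan and $q$ fixed, so the edges of the fan and the weakly asymmetric regime are not covered. It is natural to expect the same constant $\kappa$ for the stochastic six-vertex model, where the analogue of Proposition~\ref{prop:ach} is available.

\appendix
\section{Auxiliary estimates}\label{app:estimates}
We prove here the uniform height bound and the rank estimate. The first proof adapts the dyadic chaining used for last-passage times by \citet{BSS}.

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Fix $x_0\in\Z$ and $v\in M^{-1}\Z$ with $|x_0|\leq R$ and $|v|\leq3R$. For $p=(y,s)$, put
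\[
 \widehat p=\langle x_0+y+vs,s\rangle,\qquad
 \sigma=\theta-\frac{vw_t}2,\qquad
 \ell_v(p)=\gamma\sigma^2ts-\sigma ny.
\]
Since $Rw_t\to0$ uniformly, $\sigma$ stays in a compact subinterval of $(\lambda,\rho)$ for large $t$. Direct computation gives
\begin{equation}\label{eq:sheared}
 \begin{gathered}
 \ell_v(y,s)=\ell(y+vs,s)+h(2vy+v^2s),\\
 m(\gamma\alpha ts+n(y+vs),ts)=\ell_v(y,s)+hy^2/s.
 \end{gathered}
\end{equation}
Define $\widehat d(p,p')=(d(\widehat p,\widehat{p'})-\ell_v(p'-p))/h$. It satisfies the triangle inequality, by \eqref{eq:triangle} and linearity of $\ell_v$.

Suppose that $p'-p=(y,s)$, with $|y|\leq3s^{2/3}$ and $ts\geq t_1$. The spatial displacement from $\widehat p$ to $\widehat{p'}$, divided by $\gamma ts$, is $\alpha+vw_t+O((ts)^{-1/3})$. For a sufficiently large constant $t_1$, this stays in a compact subset of $(-1,1)$. By \eqref{eq:step-tail} and \eqref{eq:sheared},
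\begin{equation}\label{eq:link}
 \Pp\bigl(\widehat d(p,p')>rs^{1/3}\bigr)\leq Ce^{-cr},\qquad r\geq0.
\end{equation}

Let $o=(0,1/2)$, $o'=(0,M+1)$, $B_0=[-1,1]\times\{0\}$ and $B_1=[-1,1]\times[1,M]$. We claim that, with probability at least $1-Ce^{-cr}$,
\begin{equation}\label{eq:chains}
 \sup_{p\in B_1}\widehat d(o,p)\leq r,\qquad
 \sup_{p\in B_0}\widehat d(p,o)\leq r,\qquad
 \sup_{p\in B_1}\widehat d(p,o')\leq r.
\end{equation}
Let $J$ be the largest integer with $2^{-J}t\geq t_1$. For $p=(y,s)\in B_1$, define
\[
 p_j=\bigl(2^{-2j/3}\lfloor2^{2j/3}y\rfloor,\ 2^{-j}(\lfloor2^js\rfloor-1)\bigr),\qquad3\leq j\leq J.
\]
The step from $p_j$ to $p_{j+1}$ has duration $2^{-j-1}$ or $2^{-j}$ and displacement at most $2^{-2j/3}$. There are at most $C4^j$ possible such steps. The step from $o$ to $p_3$ has duration at least $1/4$ and displacement at most one, and there are boundedly many choices for it. Apply \eqref{eq:link} with $r+Aj$ in place of $r$ at level $j$, where $A$ is a large constant. Outside an event of probability $Ce^{-cr}$, every $p\in B_1$ then satisfies
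\[
 \widehat d(o,p_J)\leq Cr+\sum_{j\geq3}(r+Aj)2^{-j/3}\leq C(1+r).
\]
The unscaled points $\widehat{p_J}$ and $\widehat p$ are at bounded distance in space and time. Thus $h\,\widehat d(p_J,p)$ is at most a constant plus the number of arrows across one bond in a bounded time interval. At most $Ct^2$ pairs of a bond and a unit time interval are involved. All these numbers are therefore at most $C(\log t+r)$, except with probability $Ce^{-r}$. Since $h\asymp t^{1/3}$, this proves the first bound in \eqref{eq:chains}, after changing constants. The other two follow in the same way, with time coordinates $2^{-j}(\lceil2^js\rceil+1)$ and the chain traversed from fine to coarse scales.

Let $g$ be a height function of the stationary ASEP with initial occupations $\ind_{\{\omega_j\leq\sigma\}}$. Since $\lambda<\sigma<\rho$, for every $k\in\Z$,
\begin{equation}\label{eq:sandwich}
 g(\cdot)-g(k,0)\leq g^k(\cdot)\leq d((k,0),\cdot).
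\end{equation}
Indeed, this holds at time zero and is preserved by the basic coupling. Put
\[
 S(p)=\frac{g(\widehat p)-g(\lfloor nx_0\rfloor,0)-\ell_v(p)}h.
\]
By \eqref{eq:stat-tail} and stationarity, $\Pp(S(o')<-r)\leq Ce^{-cr}$. On $B_0$, the function $hS$ is a centered two-sided random walk with $O(h^2)$ bounded steps, up to rounding. Hoeffding's maximal inequality gives $\Pp(\sup_{B_0}S>r)\leq Ce^{-cr}$.

Suppose that neither of these two events occurs and that \eqref{eq:chains} holds. Let $p=(x,0)\in B_0$, $p'=(y,s)\in B_1$ and $k=\lfloor n(x_0+x)\rfloor$. Then \eqref{eq:sandwich} and \eqref{eq:triangle} give
\[
 -3r\leq S(o')-\widehat d(p',o')-S(p)
 \leq\frac{g^k(\widehat{p'})-\ell_v(p'-p)}h
 \leq\widehat d(p,o)+\widehat d(o,p')\leq2r.
\]
By \eqref{eq:sheared}, and since $(y-x)^2/s\leq4$,
\[
 \left|G_t(x_0+x;x_0+y+vs,s)+\frac{(y-x+vs)^2}s\right|\leq3r+4.
\]
Every triple in the definition of $F_t(R,M)$ has this form for one of at most $CR^2$ pairs $(x_0,v)$. A union bound completes the proof.
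\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Consider $a<k$, and merge the labels in $(a,k]$ into one class. They have consecutive priorities, so the merged process evolves autonomously. An arrow between two particles of this class does not affect it. We may therefore construct the merged process first, and use independent arrows for exchanges inside the class.

Number the particles of the class $0,1,\ldots$ from the right. Label $k$ is the weakest of them and occupies place $I(\tau)$. Given the merged process, $I$ is a time-inhomogeneous Markov chain. Whenever places $j$ and $j+1$ occupy adjacent sites, it jumps from $j$ to $j+1$ at rate $1$ and from $j+1$ to $j$ at rate $q$. There are no other jumps. If $q=0$, then $I$ is nondecreasing and there is nothing to prove.

If $q>0$, the weights $q^{I(0)-j}$ satisfy detailed balance for each pair of neighboring places. They are consequently invariant, and they dominate the initial law. Hence
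\[
 \Pp(I(\tau)=I(0)-j)\leq q^j,\qquad j\geq0.
\]
The expected number of jumps from $I(0)-i+1$ to $I(0)-i$ before time $S$ is thus at most $Sq^i$. This bounds the probability of reaching $I(0)-i$ by time $S$, for every initial arrangement of the particles. The process $I$ jumps at rate at most two. Applying the strong Markov property of the full system at time zero and at each jump of $I$ before $S$ gives the bound $(1+2S)Sq^i$.

For $a>k$, label $k$ is the strongest of the labels in $[k,a]$. The same argument applies with the places numbered from the left.
\end{proof}

\end{document}
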